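\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Escr}{\mathcal E}
\newcommand{\Iscr}{\mathcal I}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Sscr}{\mathcal S}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
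\newtheorem{remark}[lemma]{Remark}

\title[One line and two conics]{Disconnected Stab from one line, and braid group orbits from two conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Nordskova's theorems that a very general quintic threefold $Y$ has a stability space with infinitely many connected components, and that some weak Fano threefold $X$ has infinitely many braid group orbits of full exceptional collections and infinitely many components of $\Stab(X)$. The earlier proofs for $Y$ use the disjointness of its $2875$ lines and the transitivity of the Galois action on them. Ours uses one line, one point on it, and the fact that $Y$ has no point over its field of coefficients. For $X$ we take $\PP^3$ blown up along two coplanar conics, one after the other. The same argument covers Nordskova's original threefold.
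\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quintic threefolds}
In \S\ref{sec:quintic} we reprove the following theorem of Nordskova \cite{Nordskova}. Let $Y$ be a very general quintic threefold, $\sigma$ one of the stability conditions constructed by Li \cite{Li}, and $T_\ell$ the spherical twist attached to any line $\ell\subset Y$. Then no two of the stability conditions $T_\ell^n(\sigma)$, $n\in\ZZ$, share a connected component of $\Stab(Y)$ (Theorem~\ref{thm:quintic}).

We keep her starting point: a numerically trivial symmetry which fixes $\sigma$ fixes the whole component of $\sigma$, and automorphisms of the field $\CC$ provide such symmetries. In \cite{Nordskova} the symmetry has to carry a spherical object to an \emph{orthogonal} one. To arrange this, she invokes the pairwise disjointness of the $2875$ lines \cite{JohnsenKleiman} and proves that the Galois group permutes them transitively, by studying the generic fibre of the incidence variety. The independent proof of Ouchi and Yoshida \cite{OuchiYoshida} rests on the same two facts. Using stability conditions in families, they also pass from very general to general quintics, a step we do not take.

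Neither fact is needed. We compare $\Oscr_\ell(-1)$ with a skyscraper sheaf rather than with a second spherical object, and ask only for an inequality of phases (Lemma~\ref{lem:key}). It is then enough for the symmetry to move \emph{one point} of $\ell$ off $\ell$. Such a symmetry exists because $Y$ has no point over the field generated by its coefficients (Lemma~\ref{lem:nopoint}). All we use about lines is what the statement itself presupposes: they exist, and they are $(-1,-1)$-curves.

\subsection{Braid group orbits}
Bondal and Polishchuk \cite[Conjecture~2.2]{BondalPolishchuk} predicted that any two full exceptional collections in a triangulated category differ by mutations and shifts. Chang, Haiden and Schroll \cite{CHS} found counterexamples among Fukaya categories of surfaces. The first smooth projective counterexample is due to Nordskova \cite{Nordskova}: the blow-up of $\PP^3$ along a carefully chosen rational sextic on a cubic surface. Ouchi and Yoshida \cite{OuchiYoshida} added the blow-up of the quintic del Pezzo threefold at a general point.

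In \S\ref{sec:braid} we blow up two conics lying in a plane in $\PP^3$, one after the other. Over each of their four common points lies a $(-1,-1)$-curve, and sign changes of the coordinates permute these curves. This weak Fano threefold has a family of distinct orbits indexed by $\ZZ^3$ (Theorem~\ref{thm:braid}), infinitely many orbits with the same classes in $K_0$ (Corollary~\ref{cor:K0}), and infinitely many components of $\Stab$ over one central charge (Theorem~\ref{thm:stab}). The proofs need no relations between spherical twists and no computation of twisted exceptional objects. One extra paragraph (\S\ref{sec:sextic}) shows that they apply to Nordskova's threefold too, so her statements are recovered in their original form.

\subsection{Acknowledgement of sources}
Separating braid orbits by a symmetry is an idea of \cite[Lemma~5.7]{CHS}. Its analogue for stability conditions, which is the first step of Lemma~\ref{lem:key}, comes from \cite{Nordskova}. So does the idea of breaking the symmetry with the shift produced by a spherical twist. Lemma~\ref{lem:braid} condenses an argument of \cite{Nordskova}, and a closely related criterion appears in \cite{OuchiYoshida}. The action of field automorphisms on stability conditions goes back to Sosna \cite{Sosna}. Lemma~\ref{lem:nopoint} is classical, and its proof is the specialisation argument of the Lang--Nishimura lemma. Blowing up two meeting curves in succession is borrowed from Hironaka's example \cite[Appendix~B, Example~3.4.1]{Hartshorne}, except that we use the same order at every intersection point.

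\subsection{Conventions and notation}
Varieties are smooth, projective and complex. Autoequivalences are exact, and $\CC$-linear unless we say otherwise. An autoequivalence \emph{fixes} an object if it preserves its isomorphism class. The \emph{orbit} of a full exceptional collection of length $n$ is its orbit under the group $B_n\ltimes\ZZ^n$ of mutations and shifts.

We write $\Stab(X)$ for the space of numerical locally finite stability conditions on $\Dscr^b(X)$. The stability conditions we separate all have the support property, so the results also hold if that property is imposed. The extreme Harder--Narasimhan phases of $F\neq0$ with respect to $\tau$ are $\phi^\pm_\tau(F)$, and an autoequivalence $G$ acts so that $\phi^\pm_{G(\tau)}(F)=\phi^\pm_\tau(G^{-1}F)$. The distance
\[
d(\tau,\tau')=\sup_{F\neq0}\,\max_\pm\,\bigl|\phi^\pm_\tau(F)-\phi^\pm_{\tau'}(F)\bigr|\in[0,\infty]
\]
is continuous. If $\tau$ and $\tau'$ have the same central charge and $d(\tau,\tau')<1$, then $\tau=\tau'$ \cite[Lemma~6.4]{Bridgeland}.

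A \emph{$(-1,-1)$-curve} in a threefold is a curve $\ell\cong\PP^1$ with normal bundle $\Oscr(-1)^{\oplus2}$. By \cite{SeidelThomas}, the sheaf $\Sscr_\ell:=\Oscr_\ell(-1)$ is then spherical, and there is an autoequivalence $T_\ell$ with exact triangles $\RHom(\Sscr_\ell,F)\otimes\Sscr_\ell\to F\to T_\ell(F)$. In particular,
\begin{equation}\label{eq:twist}
T_\ell(\Sscr_\ell)\cong\Sscr_\ell[-2],\qquad T_\ell(F)\cong F\ \text{ if the support of $F$ misses $\ell$}.
\end{equation}

\section{Components of $\Stab$ for quintic threefolds}\label{sec:quintic}

\subsection{A quintic with a curve that can be moved}
Both results on stability conditions come from the next lemma.

\begin{lemma}\label{lem:key}
Let $X$ be a variety and $\sigma\in\Stab(X)$. Let $\Phi$ be an autoequivalence of $\Dscr^b(X)$, not necessarily $\CC$-linear, which fixes $\sigma$ and preserves the numerical class of every object. Suppose that an autoequivalence $G$ and objects $A,B$ satisfy
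\[
\Hom(A,\Phi B)\neq0,\qquad G(A)\cong A[u],\qquad G(B)\cong B[v],\qquad u\neq v.
\]
Then the $G^n(\sigma)$, $n\in\ZZ$, lie in pairwise distinct connected components of $\Stab(X)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the component of $\sigma$. The axioms of a stability condition do not mention the linear structure, so $\Phi$ acts on $\Stab(X)$, preserving $d$ and all central charges. The continuous function $\tau\mapsto d(\tau,\Phi(\tau))$ therefore takes no value in $(0,1)$. It vanishes at $\sigma$, so $\Phi$ fixes every $\tau\in\Sigma$.

For such $\tau$, a non-zero map $A\to\Phi B$ gives $\phi^-_\tau(A)\leq\phi^+_\tau(\Phi B)=\phi^+_\tau(B)$. Thus
\[
f(\tau):=\phi^+_\tau(B)-\phi^-_\tau(A)
\]
is non-negative on $\Sigma$. But $f(G^k(\sigma))=f(\sigma)+k(u-v)$ for all $k\in\ZZ$. If $G^n(\Sigma)=\Sigma$, this is non-negative for every $k\in n\ZZ$, which forces $n=0$.
\end{proof}

On every smooth quintic threefold $Y\subset\PP^4$, Li \cite[Theorem~1.3]{Li} constructs a non-empty family of numerical stability conditions. We only need the shape of their definition. The heart is obtained from $\coh(Y)$ by tilting twice, each time at a torsion pair defined by a slope function. Both slope functions, and the central charge, depend only on the Chern character.

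\begin{theorem}\label{thm:move}
Let $Y$ be a smooth quintic threefold, $\sigma$ a member of Li's family and $\ell\subset Y$ a $(-1,-1)$-curve. Suppose that $g(y)\notin\ell$ for some closed point $y\in\ell$ and some automorphism $g$ of the scheme $Y$, not necessarily over $\CC$. Then the $T_\ell^n(\sigma)$, $n\in\ZZ$, lie in pairwise distinct connected components of $\Stab(Y)$.
\end{theorem}

\begin{proof}
Put $\Phi=g^*$. Since $g$ acts on $H^0(\Oscr_Y)=\CC$ by a field automorphism, $\Phi$ preserves dimensions of cohomology groups. It also fixes the ample generator $H$ of $\Pic(Y)$, so it preserves Hilbert polynomials. The even rational cohomology of $Y$ is spanned by the powers of $H$, so by Riemann--Roch $\Phi$ preserves Chern characters, and hence numerical classes. As $\Phi$ also preserves $\coh(Y)$, it fixes $\sigma$.

Take $G=T_\ell$, $A=\Sscr_\ell$ and $B=\Oscr_{g(y)}$. The sheaf $A$ surjects onto $\Phi B\cong\Oscr_y$, and by \eqref{eq:twist} Lemma~\ref{lem:key} applies with $u=-2$ and $v=0$.
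\end{proof}

This already covers the symmetric quintics of \cite{Nordskova}, which by definition carry an involution exchanging two disjoint $(-1,-1)$-lines.

\subsection{A very general quintic}
A general quintic threefold is smooth and contains lines, all of which are $(-1,-1)$-curves \cite{Katz}. A very general one has, in addition, an equation whose $126$ coefficients are algebraically independent over $\QQ$. Indeed, the ratios of the coefficients to a fixed one are independent away from countably many hypersurfaces, and we may rescale the equation by a number transcendental over these ratios.

\begin{lemma}\label{lem:nopoint}
Let $F=\sum_I c_Ix^I$ be a quintic form in $x_0,\dots,x_4$ whose coefficients are algebraically independent over $\QQ$, and let $K$ be the field they generate. Then $F$ has no non-trivial zero in $K^5$.
\end{lemma}

\begin{proof}
Otherwise $F$ has a zero $\xi\neq0$ whose entries are polynomials over $\QQ$ in the $c_I$. Given $t\in\QQ$ and an index $I$, divide $\xi$ by the largest power of $c_I-t$ dividing all its entries, and then set $c_I=t$. The result is a non-trivial zero of the specialised form. Treating each $I$ in turn, we find a non-trivial rational zero of any quintic form over $\QQ$. But
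\begin{equation}\label{eq:form}
x_0^5+2x_1^5+4x_2^5+8x_3^5+16x_4^5
\end{equation}
has none, since at a rational point its non-zero terms have distinct $2$-adic valuations.
\end{proof}

\begin{theorem}\label{thm:quintic}
Let $Y$ be a very general quintic threefold, $\sigma$ any member of Li's family and $\ell\subset Y$ any line. Then the $T_\ell^n(\sigma)$, $n\in\ZZ$, lie in pairwise distinct connected components. Hence $\pi_0(\Stab(Y))$ is infinite.
\end{theorem}

\begin{proof}
Write $Y=\{F=0\}$ with $F$ and $K$ as in Lemma~\ref{lem:nopoint}. Choose a coordinate hyperplane which meets $\ell$ in a single point $y$, and scale one coordinate of $y$ to $1$. By Lemma~\ref{lem:nopoint}, some other coordinate lies outside $K$. The fixed field of $\Aut(\CC/K)$ is $K$ \cite[Chapter~9]{Milne}, so some $\theta\in\Aut(\CC/K)$ moves that coordinate.

Since $Y$ is defined over $K$, the scheme $Y$ has an automorphism $g$ which acts on closed points by applying $\theta$ to their coordinates. The point $g(y)$ lies on the chosen hyperplane and differs from $y$, so it is not on $\ell$. Theorem~\ref{thm:move} applies.
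\end{proof}

\begin{remark}
The proof works for any $(-1,-1)$-line on any smooth quintic which is defined over a subfield $K\subset\CC$ and has no $K$-point. For $K=\QQ$, the last condition holds whenever the equation has integer coefficients and is congruent to \eqref{eq:form} modulo $32$.
\end{remark}

\section{Braid group orbits on a weak Fano threefold}\label{sec:braid}

\subsection{Strategy}
Here is the counterpart of Lemma~\ref{lem:key} for exceptional collections.

\begin{lemma}\label{lem:braid}
Let $\EE$ be a full exceptional collection in $\Dscr^b(X)$ and $\Phi$ an autoequivalence fixing each of its terms. Suppose that an autoequivalence $G$ and non-zero objects $A,B$ satisfy
\[
A\cong\Phi B,\qquad G(A)\cong A[u],\qquad G(B)\cong B[v],\qquad u\neq v.
\]
Then $G(\EE)$ is not in the orbit of $\EE$.
\end{lemma}

\begin{proof}
Since $\EE$ is full, it has a term $\Escr$ with $V:=\RHom(\Escr,B)\neq0$. Applying $\Phi$ gives $\RHom(\Escr,A)\cong V$. Hence
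\[
\RHom(G\Escr,\Phi B)\cong V[-u],\qquad \RHom(G\Escr,B)\cong V[-v].
\]
These are not isomorphic, as $V$ is bounded and non-zero, so $\Phi$ does not fix $G\Escr$. But $\Phi$ commutes with mutations and shifts, so it fixes every term of every collection in the orbit of $\EE$.
\end{proof}

\subsection{Construction}
We use two standard observations.

\begin{lemma}\label{lem:tools}
Let $W$ be a threefold.
\begin{enumerate}
\item Suppose that an automorphism of $W$ fixes each term of a full exceptional collection and preserves a curve $C\cong\PP^1$. Then its lift to $\Bl_CW$ also fixes each term of a full exceptional collection.
\item If $\ell$ is a $(-1)$-curve on a smooth surface $S\subset W$ and $S\cdot\ell=-1$, then $\ell$ is a $(-1,-1)$-curve in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\colon E\to C$ be the exceptional divisor. By Orlov's formula \cite[Theorem~4.3]{Orlov}, the sheaves $\Oscr_E(E)$ and $\Oscr_E(E)\otimes p^*\Oscr_{\PP^1}(1)$, followed by the pullback of the given collection, form a full exceptional collection. The lift fixes each term, because it commutes with the blow-down and a line bundle on $\PP^1$ is determined by its degree.

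(2) The normal bundle $N_{\ell/W}$ is an extension of $\Oscr_W(S)|_\ell\cong\Oscr(-1)$ by $N_{\ell/S}\cong\Oscr(-1)$, and every such extension splits.
\end{proof}

\subsubsection{Two conics}\label{sec:conics}
In $\PP^3$ with coordinates $[x:y:z:w]$ consider
\[
C=\{w=0,\ x^2+y^2=2z^2\},\qquad D=\{w=0,\ x^2+2y^2=3z^2\}.
\]
Their intersection consists of the four reduced points $[\pm1:\pm1:1:0]$. Let $W=\Bl_C\PP^3$, with exceptional divisor $E$, let $D'\subset W$ be the strict transform of $D$, and put
\[
X:=\Bl_{D'}W.
\]

Because $C\cap D$ is reduced, $D'$ meets $E$ transversally in four points, one on each of the fibres $f_1,\dots,f_4$ of $E\to C$ over $C\cap D$. So the total transform $S\subset X$ of $E$ is the blow-up of $E$ at these points. The strict transforms $\ell_i$ of the $f_i$ are disjoint $(-1)$-curves on $S$, and $S\cdot\ell_i=E\cdot f_i=-1$. By Lemma~\ref{lem:tools}(2) they are $(-1,-1)$-curves.

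The sign changes of $x$ and $y$ preserve both conics, so they lift to $X$, where they permute the $\ell_i$ transitively. Applying Lemma~\ref{lem:tools}(1) twice to Beilinson's collection $(\Oscr,\dots,\Oscr(3))$, we get a full exceptional collection $\EE$ of length $8$ whose terms they fix. Let $\Phi$ be the pullback along the lift of $x\mapsto-x$, and number the curves so that this lift exchanges $\ell_1$ with $\ell_2$ and $\ell_3$ with $\ell_4$.

Finally, $X$ is weak Fano. Let $H$ be the pullback of the hyperplane class. The curve $D'$ is the complete intersection of the strict transform of $\{w=0\}$, of class $H-E$, with the preimage of $\{x^2+2y^2=3z^2\}$, of class $2H$. Since $-K_W=4H-E$, the sheaf $\Iscr_{D'}(-K_W)$ is a quotient of $\Oscr_W(3H)\oplus\Oscr_W(2H-E)$. The latter is globally generated because $C$ is cut out by quadrics. Hence $-K_X$ is globally generated. It is also big, being the sum of $3H$ and the strict transform of the plane.

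\subsubsection{Nordskova's threefold}\label{sec:sextic}
This paragraph is needed only to recover the statements of \cite{Nordskova} for the variety used there. Let $S\subset\PP^3$ be the cubic surface obtained by blowing up $\PP^2$ at
\[
p_{1,2}=[1:0:\pm1],\quad p_{3,4}=[0:1:\pm1],\quad p_5=[1:2:0],\quad p_6=[1:3:0].
\]
(These points are in general position: on $\{z=0\}$, lines through two of $p_1,\dots,p_4$ cut out the values $y/x=0,\infty,\pm1$, and conics through all four cut out reciprocal values.) Let $C\subset S$ be the preimage of $\{x^2+y^2+z^2=0\}$ and put $X:=\Bl_C\PP^3$, with exceptional divisor $E$. The conics through all the points but $p_i$ give six disjoint lines $\ell_i\subset S$ with $C\cdot\ell_i=4$. Identify $S$ with its strict transform, of class $3H-E$. Then $S\cdot\ell_i=3-4=-1$, so the $\ell_i$ are $(-1,-1)$-curves in $X$. The involution $z\mapsto-z$ lifts to $S$, extends to $\PP^3$ through the anticanonical embedding, and preserves $C$. Its lift to $X$ exchanges $\ell_1$ with $\ell_2$ and $\ell_3$ with $\ell_4$. Let $\Phi$ be the pullback along this lift, and $\EE$ the collection of length $6$ given by Lemma~\ref{lem:tools}(1).

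\subsection{Infinitely many orbits}
From now on $X$, $\EE$, $\Phi$ and $\ell_1,\dots,\ell_m$ are as in \S\ref{sec:conics}, with $m=4$, or as in \S\ref{sec:sextic}, with $m=6$. Write $\Sscr_i=\Sscr_{\ell_i}$ and $T_i=T_{\ell_i}$, and for $\ba\in\ZZ^m$ put $\Tscr_\ba=T_1^{a_1}\cdots T_m^{a_m}$. Since the curves are disjoint, \eqref{eq:twist} gives
\begin{equation}\label{eq:shift}
\Tscr_\bb^{-1}\Tscr_\ba(\Sscr_i)\cong\Sscr_i[2(b_i-a_i)].
\end{equation}

\begin{theorem}\label{thm:braid}
If $\Tscr_\ba(\EE)$ and $\Tscr_\bb(\EE)$ belong to one orbit, then
\begin{equation}\label{eq:ab}
a_1-a_2=b_1-b_2\qquad\text{and}\qquad a_3-a_4=b_3-b_4.
\end{equation}
For the threefold of \S\ref{sec:conics} one even has $\ba-\bb\in\ZZ\cdot(1,1,1,1)$. In particular, both threefolds have infinitely many orbits of full exceptional collections.
\end{theorem}

\begin{proof}
Put $G=\Tscr_\bb^{-1}\Tscr_\ba$, so that $G(\EE)$ is in the orbit of $\EE$. By Lemma~\ref{lem:braid} and \eqref{eq:shift}, we have $a_i-b_i=a_j-b_j$ whenever an automorphism fixing the terms of $\EE$ sends $\ell_i$ to $\ell_j$. This is so for $(i,j)=(1,2)$ and $(3,4)$ on both threefolds, and for all $(i,j)$ on the first.
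\end{proof}

\begin{corollary}\label{cor:K0}
The autoequivalences $G_{r,s}:=T_1^rT_2^{-r}T_3^sT_4^{-s}$, $(r,s)\in\ZZ^2$, induce the identity on $K_0(X)$ and send $\EE$ into pairwise distinct orbits.
\end{corollary}

\begin{proof}
The terms of $\EE$ generate $K_0(X)$, so $\Phi$ acts trivially on it. Hence $[\Sscr_1]=[\Sscr_2]$ and $[\Sscr_3]=[\Sscr_4]$. The first claim follows because $T_i$ acts by $e\mapsto e-\chi([\Sscr_i],e)[\Sscr_i]$. The second is a case of Theorem~\ref{thm:braid}.
\end{proof}

\subsection{Infinitely many components of $\Stab(X)$}
Shift the terms of $\EE$ so that $\Ext^{\leq0}$ vanishes between any two different ones. By \cite[Lemma~3.14 and \S3.3]{Macri}, their extension closure is the heart of a bounded $t$-structure, and any central charge sending each of them into the upper half-plane defines a stability condition with this heart. Let $\sigma\in\Stab(X)$ be any stability condition obtained in this way. Note that $\Tscr_\ba(\sigma)$ arises by the same recipe from $\Tscr_\ba(\EE)$.

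\begin{theorem}\label{thm:stab}
If $\Tscr_\ba(\sigma)$ and $\Tscr_\bb(\sigma)$ belong to one connected component of $\Stab(X)$, then \eqref{eq:ab} holds. In particular, the $G_{r,s}(\sigma)$, $(r,s)\in\ZZ^2$, have the same central charge and lie in pairwise distinct connected components.
\end{theorem}

\begin{proof}
The functor $\Phi$ fixes the generators of the heart and acts trivially on $K_0(X)$, so it fixes $\sigma$. Put $G=\Tscr_\bb^{-1}\Tscr_\ba$, so that $G(\sigma)$ is in the component of $\sigma$. In view of \eqref{eq:shift}, Lemma~\ref{lem:key} with $(A,B)=(\Sscr_1,\Sscr_2)$ and $(\Sscr_3,\Sscr_4)$ gives \eqref{eq:ab}. The central charges of the $G_{r,s}(\sigma)$ agree by Corollary~\ref{cor:K0}.
\end{proof}

\end{document}
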